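\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Self-similar blow-up profiles with strong weighted reaction:
an elementary existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Iagar and S\'anchez on the equation
$$
\partial_tu=\partial_{xx}(u^m)+|x|^{\sigma}u^p,
$$
with $m>1$, $0<p<1$ and $\sigma>2(1-p)/(m-1)$: if $m+p>2$, there are compactly
supported self-similar blow-up solutions with each of \emph{two different
interface behaviors}. The earlier proofs analyze a three-dimensional phase space.
Here both kinds of profile come from a single shooting argument, started at the
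maximum of the profile. Only elementary facts on differential equations and the
Poincar\'e--Miranda theorem in a rectangle are used. The same setting gives short
proofs of blow-up at space infinity and of non-existence for $m+p<2$.
\end{abstract}

\section{Introduction}

This paper is concerned with self-similar solutions of the reaction-diffusion
equation
\begin{equation}\label{eq1}
u_t=(u^m)_{xx}+|x|^{\sigma}u^p, \qquad (x,t)\in\real\times(0,T),
\end{equation}
for exponents
\begin{equation}\label{range}
m>1, \qquad 0<p<1, \qquad \sigma>\frac{2(1-p)}{m-1}.
\end{equation}
The solutions in question blow up in finite time: they are bounded for each $t<T$,
and their supremum tends to infinity as $t\to T$.

For $\sigma=0$, blow-up requires $p>1$, and its self-similar patterns are described
in the book \cite{S4}. The range $\sigma=0$, $p<1$ was studied by de Pablo and
V\'azquez \cite{dPV90,dPV91}, who found that the sign of $m+p-2$ decides whether
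supports can propagate with finite speed. For $\sigma>0$, Iagar and S\'anchez
analyzed the blow-up profiles when $p=1$ in \cite{ISa} and when $1<p<m$ in
\cite{ISb}; see \cite{FIS} for a recent application of such profiles to blow-up
rates and sets.

In \cite{IS} the same authors discovered that the weight produces self-similar
blow-up also in the range \eqref{range}, and that two kinds of interface coexist
when $m+p>2$. Their existence proof works with three autonomous systems in
dimension three. One kind of interface comes from a center manifold reduction and
Date's classification of homogeneous quadratic systems \cite{Date}. The other comes
from a backward shooting that rests on the local analysis of the critical points,
including those at infinity. The case $m+p=2$ is treated in \cite{IScrit}. Iagar,
Mu\~noz and S\'anchez \cite{IMS} extended the results to higher dimensions by the
same method. We know of no proof by other means, and our purpose is to give an
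elementary one.

\medskip

\noindent\textbf{Main results.} Put $L=\sigma(m-1)+2(p-1)>0$. The function
\begin{equation}\label{SSform}
u(x,t)=(T-t)^{-\alpha}f(\xi), \quad \xi=|x|(T-t)^{\beta}, \qquad
\alpha=\frac{\sigma+2}{L}, \quad \beta=\frac{m-p}{L},
\end{equation}
solves Eq. \eqref{eq1} when its profile satisfies
\begin{equation}\label{ODE}
(f^m)''-\alpha f+\beta\xi f'+\xi^{\sigma}f^p=0.
\end{equation}
The following terminology is that of \cite{IS}.

\begin{definition}\label{def1}
A nonnegative solution $f$ of \eqref{ODE} is a \textbf{good profile} if either

(P1) $f(0)>0$ and $f'(0)=0$, or

(P2) $f(0)=0$ and $(f^m)'(0)=0$.

\noindent It has an \textbf{interface} at $\xi_0\in(0,\infty)$ if it is positive in
a left neighborhood of $\xi_0$ and $f(\xi_0)=(f^m)'(\xi_0)=0$. The interface is of
\textbf{Type I} if $f\sim C(\xi_0-\xi)^{1/(m-1)}$ as $\xi\uparrow\xi_0$, and of
\textbf{Type II} if $f\sim C(\xi_0-\xi)^{1/(1-p)}$, for some $C>0$.
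\end{definition}

Thus $f$ is good exactly when $(f^m)'(0)=0$. Our main statement is the existence
theorem \cite[Theorem 1.2]{IS}, in its full range of exponents.

\begin{theorem}[Profiles with both types of interface]\label{th.exist}
Assume \eqref{range} and $m+p>2$. Then Eq. \eqref{ODE} has a good profile with an
interface of Type I, and infinitely many good profiles with an interface of
Type II. Each is positive between the origin and its interface point $\xi_0$, and
as $\xi\uparrow\xi_0$ it satisfies, respectively,
\begin{equation}\label{types}
f^{m-1}(\xi)\sim\frac{(m-1)\beta\xi_0}{m}(\xi_0-\xi), \qquad
f^{1-p}(\xi)\sim\frac{(1-p)\xi_0^{\sigma-1}}{\beta}(\xi_0-\xi).
\end{equation}
\end{theorem}

The proof occupies Sections \ref{sec.left}--\ref{sec.exist}. With little extra work
we also recover Theorems 1.3 and 1.6 of \cite{IS}.

\begin{theorem}[Blow-up at space infinity]\label{th.inf}
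Assume \eqref{range} and $m+p>2$. Infinitely many good profiles with an interface
of Type II satisfy (P2) and
$$
f(\xi)\sim K\xi^{(\sigma+2)/(m-p)} \quad \text{as } \xi\to0,
$$
with $K>0$ depending on the profile. The corresponding solutions \eqref{SSform}
blow up at time $T$ but remain bounded on bounded sets of $x$.
\end{theorem}

\begin{theorem}[Non-existence]\label{th.non}
Assume \eqref{range} and $m+p<2$. Let $f\geq0$ solve \eqref{ODE} wherever it is
positive, with $f^m\in C^1([0,\infty))$ and $(f^m)'(0)=0$. Then $f\equiv0$.
\end{theorem}

\noindent\textbf{The method and its sources.} Eq. \eqref{ODE} degenerates at the
interface and possibly at the origin, so shooting from either end calls for a local
theory there. We start instead from the maximum, where the equation is regular, and
use its position and height as two parameters. To the left, being good amounts to
the vanishing of one continuous function of the parameters, so the behaviors at the
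origin need not be classified. To the right, the two types of interface correspond
to the two roots of the quadratic term in a Riccati equation. It then suffices to
check signs on the four sides of a rectangle.

Topological shooting with two parameters is classical, see McLeod and Serrin
\cite{MS}; Crooks and Du \cite{CD} use it for another self-similar problem with
nonlinear diffusion. The Riccati equation \eqref{ric} below is, after a change of
variable, the equation for $Y$ in the phase space of \cite{IS}. Our barrier
$z=\beta/2$ is a variant of the plane $\{Y=-\beta/2\alpha\}$ in
\cite[Propositions 4.1 and 5.1]{IS}. No result of these papers is used. Apart from
basic facts on differential equations we need only the following form of Brouwer's
theorem.

\medskip

\noindent\textbf{Poincar\'e--Miranda theorem} \cite{Mi}. \emph{Let $\Phi,\Psi$ be
continuous real functions on a closed rectangle. Suppose that $\Phi$ is negative on
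one side and positive on the opposite side, and that the same holds for $\Psi$ on
the other pair of sides. Then $\Phi$ and $\Psi$ have a common zero.}

\section{The shooting problem. Analysis to the left of the maximum}\label{sec.left}

For $\eps,\lambda>0$, consider the regular initial value problem
\begin{equation}\label{IVP}
\eps(g^m)''+\beta sg'=\alpha g-\lambda s^{\sigma}g^p, \qquad g(1)=1, \quad g'(1)=0.
\end{equation}
The function $f(\xi)=a\,g(\xi/\rho)$ solves \eqref{ODE} provided that
\begin{equation}\label{scale}
\eps=a^{m-1}\rho^{-2}, \quad \lambda=a^{p-1}\rho^{\sigma}, \qquad\text{that is,}\qquad
a^L=\eps^{\sigma}\lambda^2, \quad \rho^L=\eps^{1-p}\lambda^{m-1}.
\end{equation}
Hence we may choose $\eps$ and $\lambda$ freely. Set
$$
v=g^m, \qquad w=\eps v'+\beta sg, \qquad \zeta=\lambda s^{\sigma}g^{p-1}.
$$
Then \eqref{IVP} becomes
\begin{equation}\label{syst}
\eps v'=w-\beta sg, \qquad w'=(\alpha+\beta)g-\lambda s^{\sigma}g^p, \qquad
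v(1)=1, \quad w(1)=\beta,
\end{equation}
where we put $g=\max\{v,0\}^{1/m}$, so that the system makes sense for $v$ of
either sign.

Let $(s_-,s_+)\subseteq(0,\infty)$ be the largest interval containing $1$ on which
the solution exists with $v>0$. The right-hand side of \eqref{syst} is continuous,
grows at most linearly in $(v,w)$, and is locally Lipschitz in $(v,w)$ where
$v\neq0$. Therefore $v$ and $w$ are $C^1$ up to each finite endpoint, and $v$
vanishes at any endpoint lying in $(0,\infty)$.

\begin{lemma}[Monotonicity]\label{lem.mon}
Let $c\in(s_-,s_+)$ and $g'(c)=0$.

(a) If $\zeta(c)\geq\alpha$, then $g'<0$ on $(c,s_+)$.

(b) If $\zeta(c)\leq\alpha$, then $s_-=0$ and $v'<0$ on $[0,c)$.
\end{lemma}

\begin{proof}
With $E(s)=\exp\int_c^s\beta t\,(\eps mg^{m-1})^{-1}dt$, the equation reads
$$
\eps(Ev')'=Eg\,(\alpha-\zeta).
$$
Since $p<1$, we have $\zeta'>0$ wherever $g'\leq0$, in particular at $c$.

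In case (a), $\zeta>\alpha$ just to the right of $c$. As long as this inequality
holds, $Ev'$ decreases from $0$, so $g'<0$ and $\zeta$ increases. The inequality
therefore persists up to $s_+$.

In case (b), the same argument run to the left gives $\zeta<\alpha$ and $g'<0$ on
$(s_-,c)$. Thus $g\geq g(c)$ there, so $s_-=0$ and $E(0)\in(0,\infty)$. As $Ev'$
increases strictly to $0$ on $[0,c]$, also $v'(0)<0$.
\end{proof}

\begin{lemma}[Shooting towards the origin]\label{lem.Phi}
Problem \eqref{syst} has a unique solution on $[0,1]$, and
$\Phi(\eps,\lambda):=w(0)$ is continuous on $(0,\infty)^2$. Moreover:

(a) if $\Phi(\eps,\lambda)=0$, then $s_-=0$ and $v'(0)=0$, so that $f$ is a good
profile;

(b) $\Phi(\eps,\alpha)<0$;

(c) $\Phi(\eps,\lambda)>0$ if $\lambda\geq2^{\sigma}(\alpha+\pi^2\eps)$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Zeros to the left are simple.} Suppose $s_->0$. Then
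$\zeta\to\infty$ as $s\downarrow s_-$, so $w'=g(\alpha+\beta-\zeta)<0$ just to the
right of $s_-$. If $w(s_-)\leq0$, then $\eps v'<w<0$ there, which is impossible
because $v>0=v(s_-)$. Hence $\eps v'(s_-)=w(s_-)>0$. Every continuation to the left
thus enters $\{v<0\}$, where the system is $\eps v'=w$, $w'=0$, and stays there.

This proves existence and uniqueness on $[0,1]$, whether or not $s_-=0$, and shows
that
\begin{equation}\label{pos}
s_->0 \quad\Longrightarrow\quad \Phi=w(s_-)>0.
\end{equation}
By the linear growth, the solutions are bounded in $C^1([0,1])$ locally uniformly in
$(\eps,\lambda)$. Uniqueness and the Arzel\`a--Ascoli theorem give the continuity
of $\Phi$. Since $\Phi=\eps v'(0)$, part (a) follows from \eqref{pos}, and part (b)
from Lemma \ref{lem.mon}(b) with $c=1$.

\medskip

\noindent\textbf{Step 2. Proof of (c).} By \eqref{pos} it is enough to exclude that
$g>0$ on $[1/2,1]$. Suppose it is. At points of this interval where $g\leq1$ and
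$g'\geq0$,
$$
\eps v''\leq(\alpha-2^{-\sigma}\lambda)g^p\leq-\pi^2\eps v<0.
$$
This applies at $s=1$, and strict concavity preserves $g\leq1$ and $g'\geq0$ as $s$
decreases. So $v''+\pi^2v\leq0$ on all of $[1/2,1]$. Integrating by parts and using
$v'(1)=0$, we reach the contradiction
$$
0\geq\int_{1/2}^1(v''+\pi^2v)(-\cos\pi s)\,ds=\pi v(1/2)>0. \qedhere
$$
\end{proof}

\section{Analysis to the right of the maximum. The two types of interface}
\label{sec.right}

In this section $(\eps,\lambda)$ belongs to
$\mathcal{P}=(0,\infty)\times[\alpha,\infty)$. By Lemma \ref{lem.mon}(a), $g$
decreases and $\zeta$ increases on $[1,s_+)$, where consequently
\begin{equation}\label{basic}
0<g\leq1, \qquad w\leq\beta sg.
\end{equation}
We follow the solution until $w$ vanishes, and define
$$
b=\sup\{s\in(1,s_+):\ w>0 \text{ on } [1,s]\}.
$$

\begin{lemma}[A uniform bound]\label{lem.b}
There is $S>1$, depending only on $m,p,\sigma$, such that $b\leq S$. Moreover
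$w(b)=0$. If $b<s_+$, then $w'<0$ on $[b,s_+)$. If $b=s_+$, then $g$ has an
interface at $b$.
\end{lemma}

\begin{proof}
Let $S_0=(2+\beta/\alpha)^{1/\sigma}$. For $S_0\leq s<b$, \eqref{basic} gives
$$
w'\leq(\alpha+\beta-\alpha s^{\sigma})g^p\leq-\alpha g^p\leq-\alpha(\beta s)^{-p}w^p.
$$
So $w^{1-p}+\alpha\beta^{-p}s^{1-p}$ is nonincreasing there. Since
$w(S_0)\leq\beta S_0$, we obtain $b\leq S:=(1+\beta/\alpha)^{1/(1-p)}S_0$.

If $b<s_+$, then $w(b)=0<w(1)$, so $w'=g(\alpha+\beta-\zeta)$ is negative at some
point of $(1,b)$. It remains negative afterwards because $\zeta$ increases. If
$b=s_+$, then $g(b)=0$, and $0<w\leq\beta sg$ on $[1,b)$ forces $w(b)=v'(b)=0$.
\end{proof}

On $[1,b)$ let $z=w/g$, so that $z(1)=\beta$ and $0<z\leq\beta s$. From
\eqref{syst},
\begin{align}
\eps m\,(g^{m-1})'&=(m-1)(z-\beta s), \label{press}\\
\eps m\,g^{m-1}z'&=z(\beta s-z)+\eps m(\alpha+\beta)g^{m-1}
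-\eps m\lambda s^{\sigma}g^{m+p-2}. \label{ric}
\end{align}
The left-hand side of \eqref{ric} equals $dz/d\tau$, where
$\tau=\int_1^s(\eps mg^{m-1})^{-1}dt$. If $b=s_+$, then \eqref{press} gives
$g^{m-1}\leq C(b-s)$, and therefore $\tau\to\infty$ as $s\uparrow b$.

\begin{lemma}[The two types of interface]\label{lem.types}
Let $m+p>2$ and $b=s_+$. As $s\uparrow b$, either $z\to0$ and the interface is of
Type I, or $z\to\beta b$ and it is of Type II. The profile $f$ satisfies the
corresponding formula in \eqref{types}, with $\xi_0=\rho b$.
\end{lemma}

\begin{proof}
Since $g\to0$ and $m+p>2$, equation \eqref{ric} gives
$$
\frac{dz}{d\tau}=z(\beta b-z)+o(1) \quad\text{as } \tau\to\infty,
\qquad 0<z\leq\beta b.
$$
For each $\delta\in(0,\beta b/2)$ and all large $\tau$, we thus have
$dz/d\tau\geq\delta^2/2$ whenever $\delta\leq z\leq\beta b-\delta$. If $z$ does not
tend to $0$, then for every small $\delta$ it exceeds $\delta$ at arbitrarily large
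$\tau$, and so it eventually stays above $\beta b-\delta$. Hence $z\to\beta b$.

If $z\to0$, integrating \eqref{press} gives
$g^{m-1}\sim(m-1)\beta b\,(b-s)/(\eps m)$. If $z\to\beta b$, then
$$
(w^{1-p})'=(1-p)z^{-p}\left[(\alpha+\beta)g^{1-p}-\lambda s^{\sigma}\right]
\longrightarrow-(1-p)(\beta b)^{-p}\lambda b^{\sigma}.
$$
Integrating and using $w\sim\beta bg$, we get
$g^{1-p}\sim(1-p)\lambda b^{\sigma-1}(b-s)/\beta$. By \eqref{scale}, these are the
two formulas \eqref{types}.
\end{proof}

For $m+p>2$ we introduce the disjoint sets
$$
A=\{(\eps,\lambda)\in\mathcal{P}:\ b<s_+\}, \qquad
B=\{(\eps,\lambda)\in\mathcal{P}:\ b=s_+ \text{ and } z\to\beta b\}.
$$
By Lemma \ref{lem.types}, points of $B$ give interfaces of Type II, and
\emph{every point of $\mathcal{P}$ outside $A\cup B$ gives an interface of Type I}.

\begin{lemma}[Two open sets]\label{lem.AB}
Let $m+p>2$. The sets $A$ and $B$ are open in $\mathcal{P}$. A point of
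$\mathcal{P}$ lies in $A$ if $\eps\geq\beta S^2$, and in $B$ if
$4\eps m\lambda S^{\sigma}<\beta^2$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The set $A$.} By Lemma \ref{lem.b}, a point lies in $A$ if and only
if $w<0$ somewhere in $(1,s_+)$. This condition is open, by continuous dependence
in the region $v>0$. On $[1,b]$ we have $\eps v'\geq-\beta s$, so
$v(b)\geq1-\beta S^2/(2\eps)$. This is positive when $\eps\geq\beta S^2$, and then
$b<s_+$.

\medskip

\noindent\textbf{Step 2. The set $B$.} We claim that a point lies in $B$ if and
only if there is $c\in[1,b)$ such that
\begin{equation}\label{trap}
z(c)>\frac{\beta}{2}, \qquad
\eps m\lambda S^{\sigma}g(c)^{m+p-2}<\frac{\beta^2}{4}.
\end{equation}
At points of $B$, any $c$ close to $b$ will do. Conversely, assume \eqref{trap}. If
$z(s)=\beta/2$ at some $s\in(c,b)$, then $z(\beta s-z)\geq\beta^2/4$, while the last
term of \eqref{ric} is smaller than $\beta^2/4$ in absolute value, because $s\leq S$
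and $g$ decreases. So $z'(s)>0$, and it follows that $z>\beta/2$ on $[c,b)$. This
excludes $b<s_+$, which would give $z(b)=0$, and it excludes $z\to0$. The claim
follows from Lemma \ref{lem.types}.

The inequalities \eqref{trap}, together with $v>0$ and $w>0$ on $[1,c]$, survive
small changes of the parameters. Hence $B$ is open. The last assertion is
\eqref{trap} with $c=1$.
\end{proof}

\section{Existence of good profiles with interface}\label{sec.exist}

\begin{proof}[Proof of Theorem \ref{th.exist}]
Set $\eps_1=\beta S^2$ and $\Lambda=2^{\sigma}(\alpha+\pi^2\eps_1)$, and choose
$\eps_0\in(0,\eps_1)$ with $4\eps_0m\Lambda S^{\sigma}<\beta^2$. By Lemmas
\ref{lem.Phi} and \ref{lem.AB},
\begin{gather}
\Phi(\eps,\alpha)<0<\Phi(\eps,\Lambda) \qquad\text{for } 0<\eps\leq\eps_1,
\label{sides1}\\
(0,\eps_0]\times[\alpha,\Lambda]\subset B, \qquad
\{\eps_1\}\times[\alpha,\Lambda]\subset A. \label{sides2}
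\end{gather}

\noindent\textbf{Step 1. Type II.} For each $\eps\in(0,\eps_0]$, \eqref{sides1} and
the intermediate value theorem give $\lambda\in(\alpha,\Lambda)$ with
$\Phi(\eps,\lambda)=0$. The profile is good by Lemma \ref{lem.Phi}(a), and it has an
interface of Type II by \eqref{sides2}. Its interface point satisfies
$\xi_0\leq S(\eps^{1-p}\Lambda^{m-1})^{1/L}$, which tends to $0$ with $\eps$. So
there are infinitely many such profiles.

\medskip

\noindent\textbf{Step 2. Type I.} On the rectangle
$Q=[\eps_0,\eps_1]\times[\alpha,\Lambda]$ consider the continuous function
$$
\Psi(q)=\operatorname{dist}(q,Q\setminus A)-\operatorname{dist}(q,Q\setminus B).
$$
Since $A$ and $B$ are disjoint and relatively open, $\Psi>0$ on $Q\cap A$ and
$\Psi<0$ on $Q\cap B$. By \eqref{sides1}, \eqref{sides2} and the
Poincar\'e--Miranda theorem, $\Phi$ and $\Psi$ have a common zero in $Q$. The
corresponding profile is good because $\Phi=0$. It has an interface of Type I
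because the point lies in neither $A$ nor $B$.

In both steps $s_-=0$ and $s_+=b$, so $f>0$ on $(0,\xi_0)$, and \eqref{types} holds
by Lemma \ref{lem.types}.
\end{proof}

\section{Blow-up at space infinity. Proof of Theorem \ref{th.inf}}\label{sec.inf}

Let $\kappa=\alpha/\beta=(\sigma+2)/(m-p)$, and note that
$\kappa(m-1)-2=\sigma-\kappa(1-p)=1/\beta$. Put
$$
H=s^{-\kappa}g, \qquad W=s^{-\kappa-1}w=\beta H+\eps s^{-\kappa-1}v'.
$$
Since $(\kappa+1)\beta=\alpha+\beta$, the system \eqref{syst} gives
\begin{equation}\label{W}
-W'=\lambda s^{1/\beta-1}H^p+\eps(\kappa+1)s^{-\kappa-2}v'.
\end{equation}
Thus, where $g$ increases, $W$ decreases and $\beta H\leq W$.

\begin{proof}[Proof of Theorem \ref{th.inf}]
We show that the profiles of Step 1 in Section \ref{sec.exist} have the stated
behavior when $\eps$ is small. They are increasing on $(0,1)$. Indeed, a zero of
$g'$ there would contradict either $g'(1)=0$ or $v'(0)=0$, by Lemma \ref{lem.mon},
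and $\eps v''(1)=\alpha-\lambda<0$.

\medskip

\noindent\textbf{Step 1. $H$ is bounded.} As $p<1$, we can fix $M$ with
$M\geq2+\Lambda M^p$. Suppose that $H\leq M$ on $[s,1]$. Integration by parts gives
$$
\int_s^1t^{-\kappa-2}v'\,dt\leq1+(\kappa+2)\int_s^1t^{1/\beta-1}H^m\,dt
\leq1+(\kappa+2)\beta M^m.
$$
Let $\eps$ be so small that $\eps(\kappa+1)[1+(\kappa+2)\beta M^m]<\beta$.
Integrating \eqref{W} from $s$ to $1$, with $W(1)=\beta$, we find
$$
\beta H(s)\leq W(s)<\beta+\beta\Lambda M^p+\beta\leq\beta M.
$$
Since $H(1)=1$, it follows that $H$ never reaches $M$ on $(0,1]$. So $W$ is bounded
and monotone there, and it has a limit $\ell\in[\beta,\beta M]$ as $s\to0$.

\medskip

\noindent\textbf{Step 2. The limit.} Let $G(s)=\int_0^sg$. From $w(0)=0$ and
$H\leq M$,
$$
w(s)=(\alpha+\beta)G(s)-\lambda\int_0^st^{\sigma}g^p\,dt
=(\alpha+\beta)G(s)+O(s^{\kappa+1+1/\beta}).
$$
Hence $G(s)\sim\ell s^{\kappa+1}/(\alpha+\beta)$. Because $g$ increases, for
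$0<\delta<1$ and small $s$ we have
$$
G(s)-G(s-\delta s)\leq\delta s\,g(s)\leq G(s+\delta s)-G(s).
$$
Divide by $\delta s^{\kappa+1}$, let $s\to0$ and then $\delta\to0$. This gives
$g(s)\sim(\ell/\beta)s^{\kappa}$, and so $f(\xi)\sim K\xi^{\kappa}$ with $K>0$.

Finally, $f$ extended by zero satisfies $f(\xi)\leq C\xi^{\kappa}$ for all
$\xi\geq0$. Therefore $u(x,t)\leq C|x|^{\kappa}$ for all $t<T$, while
$\sup_xu(x,t)=a(T-t)^{-\alpha}\to\infty$.
\end{proof}

\section{Non-existence when $m+p<2$}

\begin{proof}[Proof of Theorem \ref{th.non}]
Suppose $f\not\equiv0$. Since $f^m$ is nonnegative and $C^1$, its zeros in
$(0,\infty)$ are not simple. The local argument in Step 1 of Lemma \ref{lem.Phi},
applied with $\eps=\lambda=1$, shows that no interval of positivity can begin at
such a zero. So the positivity set is a single interval with endpoints $0$ and
$\xi_0\leq\infty$. Also $f'>0$ somewhere: this is clear if $f(0)=0$, and otherwise
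$(f^m)''(0)=\alpha f(0)>0$.

If $f'$ has no zero in $(0,\xi_0)$, then $f$ increases and $\xi_0=\infty$. Identity
\eqref{W} with $\eps=\lambda=1$ gives $f\leq C\xi^{\kappa}$ for $\xi\geq1$, whence
$\xi^{\sigma}f^{p-1}\geq C^{p-1}\xi^{1/\beta}\to\infty$. By \eqref{ODE},
$(f^m)''\leq-f(1)$ for large $\xi$, which contradicts $f'>0$.

Therefore $f'(\rho)=0$ for some $\rho\in(0,\xi_0)$, and $g(s)=f(\rho s)/f(\rho)$
solves \eqref{IVP}, with $\lambda>\alpha$ by Lemma \ref{lem.mon}(b). If $b<s_+$,
then $w$ is negative and decreasing on $(b,s_+)$ by Lemma \ref{lem.b}. As
$\eps v'\leq w$, the function $v$ reaches a simple zero, which is excluded. If
$b=s_+$, then $g^{m+p-2}\to\infty$, and \eqref{ric} gives $dz/d\tau\to-\infty$ as
$\tau\to\infty$. This contradicts $z>0$.
\end{proof}

\section*{Final comments and extensions}

\noindent\textbf{1. Results not covered.} Theorems 1.4 and 1.5 of \cite{IS} describe
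how the behavior of the profiles at the origin depends on the size of $\sigma$. They
are separate from the existence theorem and are not reproved here, nor are the
results of \cite{IMS} in higher dimensions. Our argument gives no information on
the uniqueness of the profile of Type I, a question raised in \cite{IS}.

\medskip

\noindent\textbf{2. The case $m+p=2$.} If $4\eps m\lambda S^{\sigma}<\beta^2$, the
barrier in Lemma \ref{lem.AB} still keeps $z>\beta/2$, so that $b=s_+$. Step 1 of
Section \ref{sec.exist} then yields infinitely many good profiles with an interface
in this case as well. A much more detailed description is given in \cite{IScrit}.

\end{document}
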